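\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[unicode,hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2em,itemsep=2pt,topsep=4pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\bap}{bap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}
\begin{center}
{\LARGE\bfseries AP without BAP in all duals}\\[3pt]
{\LARGE\bfseries of a nearly Hilbertian space}\\[8pt]
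{\itshape The full range of type and cotype}\\[2pt]
{\itshape with further results on Banach lattices and sharp renormings of $\ell_1$}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a separable Banach space $X$ such that $X$ and all its
iterated duals have the approximation property (AP) and fail the bounded
approximation property (BAP), although $X$ has type $2-\varepsilon$ and
cotype $2+\varepsilon$ for every $\varepsilon\in(0,1)$ and $X^{**}/X$ is
isomorphic to a Hilbert space. Variants realize every pair of type and
cotype except $(2,2)$, which is impossible. The same separation occurs in
separable $r$-concave Banach lattices for every $r>1$. We also determine
the largest BAP constant of a $D$-equivalent norm on $\ell_1$: it is
exactly $(D+1)/2$. Every smaller number is exceeded by a $D$-equivalent
norm on each Banach space containing $\ell_1$.
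\end{abstract}

\section{The dual AP--BAP problem near Hilbert space}\label{sec:intro}
How close to a Hilbert space can a dual space be if it has the
approximation property but not the bounded approximation property?
It cannot be reflexive or separable. Indeed, by a theorem going back to
Grothendieck, a dual space with AP and the Radon--Nikod\'ym property has
the metric approximation property~\cite[Section~VIII.4]{du}. The first
space with AP and without BAP is due to Figiel and Johnson~\cite{fj}.
Dual examples were found only recently.

\paragraph{Earlier examples.}
OpenAI~\cite[Corollary~1.3]{oai} constructed, for every $n$, a norm on
$\ell_1$ that is $(600n^2+300n+10)$-equivalent to the usual one and fails
$n$-BAP. Ma~\cite[Theorem~1.1]{ma} showed that the $c_0$-sum of these
spaces and its dual have AP and fail BAP. That sum contains both $\ell_1$
and $c_0$, so it has neither nontrivial type nor finite cotype.

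Recall that $Z$ has AP if its identity is a limit of finite-rank operators,
uniformly on compact sets, and $\lambda$-BAP if operators of norm at most
$\lambda$ suffice. Let $\bap(Z)\in[1,\infty]$ be the infimum of such
$\lambda$. Then BAP means $\bap(Z)<\infty$, and the metric approximation
property (MAP) means $\bap(Z)=1$. Put $Z^{(0)}=Z$ and
$Z^{(j+1)}=(Z^{(j)})^*$.

\begin{theorem}[AP without BAP for every non-Hilbertian type and cotype]\label{main}
There is a separable Banach space $X$ with the following properties.
\begin{enumerate}
\item For every $j\ge0$, the space $X^{(j)}$ has AP and fails BAP.
\item $X$ has type $a$ and cotype $b$ for all $1\le a<2<b$.
\item $X^{**}/X$ is isomorphic to a Hilbert space.
\end{enumerate}
Moreover, for $1\le a\le2\le b<\infty$, a separable space of type $a$ and
cotype $b$ satisfying \textup{(i)} exists if and only if $(a,b)\ne(2,2)$.
\end{theorem}

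In particular no $X^{(j)}$ contains $\ell_1$ or $c_0$, or even the spaces
$\ell_1^n$ uniformly. The Hilbert space in (iii) cannot be separable,
since $X^*$ would then be separable and have MAP.

The proof separates two features of a space $E$ of functions on the dyadic
tree. The boundary values of these functions carry a trace obstruction of
the kind introduced by Enflo~\cite{enflo} and Davie~\cite{davie}. It forces
large approximation constants in norms that give most of their weight to
the boundary. The quotient $E^{**}/E$, on the other hand, splits over the
branches into pieces of dimension at most four. This gives AP in all duals.

\paragraph{Further results.}
Section~\ref{sec:flow} finds the exact form of the renorming theorem
of~\cite{oai}: some $D$-equivalent norm on $\ell_1$ fails $n$-BAP if and
only if $D>2n-1$. The lower bound holds on every space containing $\ell_1$
(Theorem~\ref{sharp}). Section~\ref{sec:lattice} gives, for each $r>1$, a
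separable $r$-concave Banach lattice with property (i)
(Theorem~\ref{lattice}). It also identifies the Banach lattices that have
MAP in every equivalent norm. We do not obtain such a characterization for
arbitrary Banach spaces. None of the proofs relies on the theorem
of~\cite{oai}.

Scalars are real. Type and cotype are in the Rademacher sense. A norm
$\tn{\cdot}$ is $D$-equivalent to $\|\cdot\|$ if, after rescaling,
$D^{-1}\|z\|\le\tn z\le\|z\|$.

\section{Sums, traces and bidual quotients}\label{sec:tools}
We use the standard fact that AP and $\lambda$-BAP pass from $Z^*$ to $Z$.
The first lemma is the summation argument of~\cite{fj,ma}, with an exponent
that allows repeated dualization.

\begin{lemma}\label{sum}
Let $1<r<\infty$. Suppose that $E_n^{(j)}$ has AP for all $n$ and $j$, and
that $\bap(E_n)\to\infty$. If $X=(\bigoplus_nE_n)_{\ell_r}$, then every
$X^{(j)}$ has AP and fails BAP.
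\end{lemma}
\begin{proof}
The space $X^{(j)}$ is the $\ell_r$-sum or the $\ell_{r'}$-sum of the
$E_n^{(j)}$, where $r'$ is the conjugate exponent. Its coordinate
truncations converge uniformly on compact sets and their ranges have AP.
Hence it has AP. Since $E_n$ is contractively complemented in $X$, we have
$\bap(X^{(j)})\ge\bap(X)\ge\bap(E_n)$ for every $n$.
\end{proof}

\begin{lemma}\label{trace}
Let $B$ be a finite-rank operator on $Z$ and let $M>0$. If
$|\tr(TB)|\le M\|T\|$ for all finite-rank $T$ on $Z$, then
$\bap(Z)\ge|\tr B|/M$.
\end{lemma}
\begin{proof}
As $T$ tends to the identity on the range of $B$, $\tr(TB)$ tends to $\tr B$.
\end{proof}

The next lemma is a case of the three-space argument of Godefroy and
Saphar~\cite{gs}.

\begin{lemma}\label{three}
Suppose that finite-rank contractions $P_m$ on $E$ converge strongly to the
identity, and that $E^{**}/E$ is isomorphic to $\ell_p(\Lambda)$ for a set
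$\Lambda$ and some $1<p<\infty$. Then every $E^{(j)}$ has BAP.
\end{lemma}
\begin{proof}
Let $q:E^{**}\to E^{**}/E$ be the quotient map. For $z\in E^{**}$ we have
$\limsup_m\|(I-P_m^{**})z\|\le2\|qz\|$. The quotient has $\lambda$-BAP for
some $\lambda$. Given a finite set $F\subset E^{**}$ and $\varepsilon>0$,
choose a finite-rank $S$ on the quotient with $\|S\|\le\lambda$ and
$\|Sqz-qz\|<\varepsilon$ for $z\in F$. Let $L$ be a linear lifting of the
range of $S$ to $E^{**}$, and put
\[
 T_m=P_m^{**}+(I-P_m^{**})LSq .
\]
The domain of $L$ is finite dimensional, so
$\limsup_m\|(I-P_m^{**})L\|\le2$. Also $z-T_mz=(I-P_m^{**})(z-LSqz)$.
For large $m$ we get $\|T_m\|\le1+3\lambda$ and $\|z-T_mz\|<2\varepsilon$
on $F$. Thus $E^{**}$ has BAP, and so do $E^*$ and $E$. Dualizing
$E^{***}\simeq E^*\oplus(E^{**}/E)^*$ gives
$E^{(j+2)}\simeq E^{(j)}\oplus(E^{**}/E)^{(j)}$ for $j\ge1$, and induction
finishes the proof.
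\end{proof}

\section{A construction on the dyadic tree}\label{sec:tree}
Fix $2\le p<\infty$. In this section $C$ denotes constants depending only
on $p$. Let $v_1$ be the space of sequences of bounded variation. The main
external input is a theorem of Pisier and Xu~\cite{px}, see also
\cite[Chapter~12]{pbook}: the real interpolation space
$(\ell_\infty,v_1)_{1/p,p}$ has
\begin{equation}\label{range}
 \text{type $a$ whenever $1\le a\le2$ and $a<p$,}\qquad
 \text{cotype $b$ whenever $b>p$.}
\end{equation}
We also use Pisier's $K$-convexity theorem~\cite{pk}, in the form that the
dual of a space with nontrivial type and cotype $b$ has type $b'$.
Consequently every quotient of such a space has cotype $b$.

\subsection{Two orders and the ambient space}
Let $\mathcal T_m=\{-1,1\}^m$ and $\mathcal T=\bigcup_{m\ge0}\mathcal T_m$.
The set of branches $\mathbb D=\{-1,1\}^{\mathbb N}$ carries its Haar
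probability. Write $[s]$ for the set of nodes extending $s$, including $s$.
For $\varphi:\mathcal T\to\mathbb R$ define $P_m\varphi(s)=\varphi(s|m)$,
where $s|m=s$ if $s$ has length less than $m$. Let $\mathcal D$ be the union
of the ranges of the finite-rank projections $P_m$, and let $\mathcal C$ be
its uniform closure. The boundary map
$\partial\varphi(\omega)=\lim_m\varphi(\omega|m)$ is a contraction from
$\mathcal C$ to $C(\mathbb D)$.

Order incomparable nodes lexicographically. Complete this to a linear order
$\le_1$ by placing each node before its proper extensions, and to a linear
order $\le_2$ by placing it after them. Every $[s]$ is an interval in both
orders, so $s\mapsto s|m$ is nondecreasing in both. For $i=1,2$, let
$A_i\subset\mathcal C$ be the completion of $\mathcal D$ under
$\|\varphi\|_\infty+\operatorname{Var}_i\varphi$, where
$\operatorname{Var}_i$ is total variation along $\le_i$. Put
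$V_i=(\mathcal C,A_i)_{1/p,p}$. The interpolation inequality reads
\begin{equation}\label{interp}
 \|\varphi\|_{V_i}\le C\|\varphi\|_\infty^{1-1/p}\|\varphi\|_{A_i}^{1/p}.
\end{equation}

A reflexive summand will absorb error terms. For $s\in\mathcal T_m$ let
$d_m\varphi(s)=\varphi(s)-\varphi(s|(m-1))$, with
$d_0\varphi=\varphi(\emptyset)$. Set $r_m=2+(m+1)^{-1/2}$ and let $R$ be the
completion of $\mathcal D$ under
\[
 \|\varphi\|_R=\Bigl(\sum_{m\ge0}(m+1)^2
 \|d_m\varphi\|_{\ell_{r_m}(\mathcal T_m)}^2\Bigr)^{1/2}.
\]
By Cauchy--Schwarz, $R$ embeds continuously in $\mathcal C$. The ambient
space is
\[
 W=V_1+V_2+R\subset\mathcal C,
\]
normed as a quotient of $V_1\oplus_1V_2\oplus_1R$. The $P_m$ are
contractions on all these spaces. They converge strongly to the identity
because $\mathcal D$ is dense.

The space $R$ is an $\ell_2$-sum of finite-dimensional $\ell_{r_m}$-spaces
with $r_m\downarrow2$, so it has type $2$ and every cotype $b>2$. The space
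$P_mV_i$ is the interpolation space between the supremum and variation norms
on a finite chain. It therefore embeds in $(\ell_\infty,v_1)_{1/p,p}$,
uniformly in $m$. By the two theorems quoted above,
\begin{equation}\label{subq}
 \text{every subspace of a quotient of $\ell_2(W)$ satisfies \eqref{range}.}
\end{equation}

Let $\mathcal I_i$ be the set of those functions in $\mathcal D$ that are
indicators of initial segments of $\le_i$, including $0$ and $\one$. It is a
chain under the pointwise order, and it is bounded in $W$. The nodes that
are incomparable with a node $t$ and precede it form an initial segment of
$\le_2$. Adding $t$ and its ancestors gives an initial segment of $\le_1$.
Both indicators lie in $\mathcal D$. Taking differences, we obtain the
estimate for which the two orders were introduced:
\begin{equation}\label{segment}
 \bigl\|\one_{\{\omega|m\,:\,n\le m<M\}}\bigr\|_W\le C
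 \qquad(\omega\in\mathbb D,\ n<M).
\end{equation}

\subsection{The bidual quotient splits over the branches}
The model for the next result is the description by Lindenstrauss and
Stegall~\cite{ls} of the bidual of the James tree space.

\begin{proposition}\label{bidual}
Let $\overline{\mathcal I_i}$ be the weak-star closure of $\mathcal I_i$ in
$W^{**}$. Then $W\cup\overline{\mathcal I_1}\cup\overline{\mathcal I_2}$ has
norm-dense span in $W^{**}$, and $W^{**}/W$ is isomorphic to
$\ell_p(\Lambda)$ for some set $\Lambda$.
\end{proposition}
\begin{proof}
\emph{Density.} By the discrete $J$-method~\cite[Sections~3.2--3.3]{bl},
$V_i$ is the image of an $\ell_p$-sum of renormed copies of $A_i$ under the
summation map. The bidual of this sum is the $\ell_p$-sum of the biduals.
Hence the image of $A_i^{**}$ is norm dense in $V_i^{**}$. As $R$ is
reflexive, $W$ and the images of $A_1^{**},A_2^{**}$ span a dense subspace of
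$W^{**}$. Summation by parts puts every $\varphi\in\mathcal D$ with
$\|\varphi\|_{A_i}\le1$ in $\conv\mathcal I_i-\conv\mathcal I_i$. By
Goldstine's theorem it remains to approximate the points of the weak-star
closure of $\conv\mathcal I_i$.

A function $\varphi\in\conv\mathcal I_i$ is nonincreasing with values in
$[0,1]$. Its difference from $n^{-1}\sum_{l=1}^n\one_{\{\varphi\ge l/n\}}$
has supremum norm at most $1/n$ and $A_i$-norm at most $3$. By
\eqref{interp},
\[
 \conv\mathcal I_i\subset
 \tfrac1n(\overline{\mathcal I_i}+\dots+\overline{\mathcal I_i})
 +Cn^{-1+1/p}B_{W^{**}},
\]
with $n$ summands. The right side is weak-star compact. Letting
$n\to\infty$ proves the first assertion.

\emph{At most four points over each branch.} By \eqref{interp}, a signed sum
of $n$ indicators in $\mathcal D$ of disjoint $\le_i$-intervals has norm at
most $Cn^{1/p}=o(n)$. Every monotone net in $\mathcal I_i$ is therefore
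weakly Cauchy.

Say that $\varphi\in\mathcal I_i$ \emph{splits} $s$ if it is nonconstant on
$[s]$. It splits at most one node of each level, and only finitely many
members of $\mathcal I_i$ split no node of a given level. A point
$z\in\overline{\mathcal I_i}\setminus\mathcal I_i$ is the weak-star limit of
a free ultrafilter $\mathcal U$ on $\mathcal I_i$. There is thus a branch
$\omega$ such that, for every $m$, $\mathcal U$-almost all $\varphi$ split
$\omega|m$. We say that $z$ lies over $\omega$. The ultrafilter contains one
of the sets
$\mathcal J_e=\{\psi\in\mathcal I_i:\partial\psi(\omega)=e\}$, $e=0,1$.
Each $\psi\in\mathcal J_0$ vanishes on some $[\omega|m]$, so
$\psi\le\varphi$ for every $\varphi$ that splits $\omega|m$. If
$\mathcal J_0\in\mathcal U$, it follows that $z$ is the limit of the
increasing net $\mathcal J_0$. Likewise, if $\mathcal J_1\in\mathcal U$, then
$z$ is the limit of the decreasing net $\mathcal J_1$. For the two orders
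together, at most four points lie over $\omega$. Let $Y_\omega$ be the span of
their classes in $W^{**}/W$. These subspaces have dense span.

\emph{The $\ell_p$-estimate.} Put
$M_s\varphi=\one_{[s]}(\varphi-\varphi(s))$. This operator is bounded on
$\mathcal C$, $A_i$ and $R$, hence on $V_i$ and $W$, and
$\sum_{s\in\mathcal T_m}M_s=I-P_m$. The $A_i$-norm of $M_s\varphi$ is at most
four times the variation of $\varphi$ on $[s]$. Thus
$\varphi\mapsto(M_s\varphi)_{s\in\mathcal T_m}$ maps $\mathcal C$ to
$\ell_\infty(\mathcal C)$ and $A_i$ to $\ell_1(A_i)$ with norms at most $4$.
The same bounds hold for $(\varphi_s)\mapsto\sum_sM_s\varphi_s$ in the
opposite direction. We apply the Lions--Peetre formula
$(\ell_\infty(\mathcal C),\ell_1(A_i))_{1/p,p}=\ell_p(V_i)$. Its constants do
not depend on the number of coordinates: by \cite[Theorem~7.1.7]{bl}, the
$p$th power of the norm in $(Z_0,Z_1)_{1/p,p}$ is equivalent to
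$\int_0^\infty t^{p-2}\inf\{\|z-z_0\|_{Z_1}:\|z_0\|_{Z_0}\le t\}\,dt$, and
here the infimum is additive over the coordinates. We obtain in $V_i$
\begin{equation}\label{decomp}
 \sum_{s\in\mathcal T_m}\|M_s\varphi\|^p\le C\|\varphi\|^p,\qquad
 \Bigl\|\sum_{s\in\mathcal T_m}M_s\varphi_s\Bigr\|^p
 \le C\sum_{s\in\mathcal T_m}\|\varphi_s\|^p .
\end{equation}
These inequalities pass to biduals and to quotients by invariant subspaces.
The sum map induces a surjection of $V_1^{**}/V_1\oplus V_2^{**}/V_2$ onto
$W^{**}/W$ that intertwines the operators induced by $M_s$. Hence
\eqref{decomp} holds in $W^{**}/W$.

On that quotient $\sum_{s\in\mathcal T_m}M_s$ is the identity. For
$\varphi\in\mathcal I_i$ we have $M_s\varphi=0$ unless $\varphi$ splits $s$.
So $M_s$ vanishes on $Y_\omega$ for $s\in\mathcal T_m\setminus\{\omega|m\}$,
and $M_{\omega|m}$ is the identity there. Take finitely many distinct
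branches $\omega_l$, vectors $y_l\in Y_{\omega_l}$, and a level $m$ that
separates the branches. Then \eqref{decomp} gives
$C^{-1}\sum\|y_l\|^p\le\|\sum y_l\|^p\le C\sum\|y_l\|^p$. Therefore
$W^{**}/W$ is isomorphic to $(\bigoplus_\omega Y_\omega)_{\ell_p}$, where
$\dim Y_\omega\le4$.
\end{proof}

\subsection{A subspace with a trace obstruction}
The following selection adapts Davie's random splitting of
characters~\cite{davie}. Let $\Delta_m(\omega,\omega')$ be $1$ if
$\omega|m=\omega'|m$ and $0$ otherwise.

\begin{lemma}\label{walsh}
There are $m_0\ge1$, integers $N_m\ge1$, and an orthonormal system
$\{\alpha_{m,l},\beta_{m,l}:m\ge m_0,\ 1\le l\le N_m\}$ in $L_2(\mathbb D)$
with the following properties. The functions $\alpha_{m,l},\beta_{m,l}$
depend on the first $m$ coordinates. With
$h_{m,l}=\alpha_{m,l}+\beta_{m,l}$, for all $\omega,\omega'$,
\begin{align*}
 \Bigl|N_m^{-1}\sum_l\alpha_{m,l}(\omega)h_{m,l}(\omega')
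 -\Delta_m(\omega,\omega')\Bigr|&\le Cm^32^{-m/2},\\
 \Bigl|N_m^{-1}\sum_l\beta_{m,l}(\omega)h_{m,l}(\omega')
 -\Delta_{m-1}(\omega,\omega')\Bigr|&\le Cm^32^{-m/2}.
\end{align*}
\end{lemma}
\begin{proof}
Put $\delta_m=1/(6m^2)$, so that $\sum_{m\ge1}3\delta_m<1$. Give each Walsh
function, independently, at most one label: $(m,1)$ with probability
$\delta_m$ and $(m,2)$ with probability $2\delta_m$. Let $\mathcal A_m$
consist of the Walsh functions of the first $m$ coordinates labelled $(m,1)$.
Let $\mathcal B_m$ consist of those of the first $m-1$ coordinates labelled
$(m,2)$. All these sets are disjoint. With $n_m=\delta_m2^m$, the sums
\[
 \sum_{w\in\mathcal A_m}w(\omega)w(\omega'),\qquad
 \sum_{w\in\mathcal B_m}w(\omega)w(\omega')
\]
have means $n_m\Delta_m(\omega,\omega')$ and $n_m\Delta_{m-1}(\omega,\omega')$.
By Hoeffding's inequality, a deviation of $m2^{m/2}$ has probability at most
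$2e^{-2m^2}$. There are $4^m$ pairs to consider. By Borel--Cantelli we can fix
labels for which all deviations are below $m2^{m/2}$ for all large $m$.

Taking $\omega=\omega'$ shows that both sets have $n_m+O(m2^{m/2})$ elements.
Discard at most $2m2^{m/2}$ elements so that they have the same size $N_m$.
Enumerate $\mathcal A_m$ as $(\alpha_{m,l})$. Let $(\beta_{m,l})$ enumerate
$\mathcal B_m$, with signs attached so that
$|\sum_l\alpha_{m,l}(\omega)\beta_{m,l}(\omega')|\le m2^{m/2}$ everywhere.
Random signs fail to do this with probability at most
$2\cdot4^me^{-m^2/2}$, which is less than one for large $m$. All errors are now
$O(m2^{m/2})$. Divide by $N_m\sim2^m/(6m^2)$.
\end{proof}

For a function $h$ of the first $m$ coordinates put
$\iota_mh=\sum_{s\in\mathcal T_m}h(s)\one_{[s]}$. Then $\partial\iota_mh=h$,
and $\|\iota_mh\|_W\le\|\iota_mh\|_R\le(m+1)2^{m/r_m}\|h\|_\infty$. Define
\[
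 x_{m,l}=\iota_mh_{m,l},\qquad
 E=\overline{\operatorname{span}}\{x_{m,l}:m\ge m_0,\ l\le N_m\}\subset W,
\]
and consider the $E$-valued simple functions
\[
 \xi_m(\omega)=N_m^{-1}\sum_l\alpha_{m,l}(\omega)x_{m,l},\qquad
 \zeta_m(\omega)=N_m^{-1}\sum_l\beta_{m,l}(\omega)x_{m,l}.
\]
For $m\ge m_0$, Lemma~\ref{walsh} gives
\begin{equation}\label{close}
 \|\xi_m(\omega)-\one_{[\omega|m]}\|_W\le\eta_m,\qquad
 \|\zeta_{m+1}(\omega)-\one_{[\omega|m]\setminus\{\omega|m\}}\|_W\le\eta_{m+1},
\end{equation}
where $\eta_m=Cm^42^{-m(1/2-1/r_m)}$. Since
$1/2-1/r_m\ge(m+1)^{-1/2}/6$, we have $\sum_m\eta_m<\infty$.

\begin{proposition}\label{duals}
Every $E^{(j)}$ has BAP.
\end{proposition}
\begin{proof}
The vector $P_nx_{m,l}$ equals $x_{m,l}$ for $m\le n$ and $0$ otherwise, so
the $P_n$ leave $E$ invariant. By Lemma~\ref{three} and
Proposition~\ref{bidual}, it suffices to prove $E^{**}/E\simeq W^{**}/W$.

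Let $q:W\to W/E$ be the quotient map. For $\varphi\in\mathcal I_i$ and $m\ge1$,
the function $d_m\varphi$ has modulus at most one and vanishes except at the
children of a node split by $\varphi$. It thus has at most two nonzero
entries. As $\varphi-P_n\varphi=\sum_{m>n}\iota_md_m\varphi$, the first
estimate in \eqref{close} gives
$\|q(\varphi-P_n\varphi)\|\le2\sum_{m>n}\eta_m$ for $n\ge m_0$. The set
$P_n\mathcal I_i$ is finite, so $q\mathcal I_i$ is relatively norm compact.
It follows that $q^{**}\overline{\mathcal I_i}\subset W/E$. By the density in
Proposition~\ref{bidual}, $q^{**}W^{**}\subset W/E$, that is,
$W^{**}=W+E^{\perp\perp}$. Since $W\cap E^{\perp\perp}=E$, the natural map
$E^{**}/E\to W^{**}/W$ is a bounded bijection.
\end{proof}

Let $W_0=\{\varphi\in W:\partial\varphi=0\}$. For $n\ge1$ let $E_n$ be $E$
with the equivalent norm
\[
 \tn x_n=\bigl(n^{-2}\|x\|_W^2+\dist_W(x,W_0)^2\bigr)^{1/2}.
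\]

\begin{proposition}\label{growth}
$\bap(E_n)\ge n/C$.
\end{proposition}
\begin{proof}
By orthonormality, the coefficient functional of $x_{m,l}$ on $E$ has two
expressions:
\[
 x_{m,l}^*(y)=\int_{\mathbb D}\alpha_{m,l}\,\partial y
 =\int_{\mathbb D}\beta_{m,l}\,\partial y .
\]
The operator $B_m=N_m^{-1}(P_m-P_{m-1})$ on $E$ has trace one. For a
finite-rank $T$ on $E$, the two expressions give
\[
 \tr(TB_m)=\int_{\mathbb D}\partial\bigl(T\xi_m(\omega)\bigr)(\omega)\,d\omega
 =\int_{\mathbb D}\partial\bigl(T\zeta_m(\omega)\bigr)(\omega)\,d\omega .
\]
Fix $\nu\ge m_0$ with $\sum_{m\ge\nu}\eta_m\le1/n$. For $M>\nu$ put
$g_M=\sum_{m=\nu}^{M-1}(\xi_m-\zeta_{m+1})$. Telescoping yields
\begin{equation}\label{telescope}
 \tr(TB_\nu)-\tr(TB_M)
 =\int_{\mathbb D}\partial\bigl(Tg_M(\omega)\bigr)(\omega)\,d\omega .
\end{equation}
By \eqref{close}, $g_M(\omega)$ is within $2/n$ in $W$ of the indicator of
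$\{\omega|m:\nu\le m<M\}$. This indicator belongs to $W_0$ and has norm at
most $C$ by \eqref{segment}. Hence $\tn{g_M(\omega)}_n\le C/n$ for all $M$ and
$\omega$. Also $\|\partial y\|_\infty\le C\dist_W(y,W_0)\le C\tn y_n$. The
modulus of \eqref{telescope} is therefore at most $(C/n)\|T\|_{E_n\to E_n}$.

For $T=y^*\otimes y$ we have $\tr(TB_M)=y^*(B_My)\to0$ as $M\to\infty$. By
linearity the same holds for every finite-rank $T$. Thus
$|\tr(TB_\nu)|\le(C/n)\|T\|_{E_n\to E_n}$, and Lemma~\ref{trace} applies.
\end{proof}

\subsection{The full range of exponents}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $X_p=(\bigoplus_nE_n)_{\ell_2}$. It is separable, and it satisfies (i) by
Lemma~\ref{sum} and Propositions~\ref{duals} and~\ref{growth}. Each $E_n$
embeds isometrically in $W\oplus_2W/W_0$. So $X_p$ is a subspace of a quotient
of $\ell_2(W)$, and by \eqref{subq} it satisfies \eqref{range}.

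Take $X=X_2$. Then (ii) holds. The space
$\ell_2(W)^{**}/\ell_2(W)=\ell_2(W^{**}/W)$ is isomorphic to a Hilbert space
by Proposition~\ref{bidual}. For a closed subspace $Y$ of any Banach space $Z$,
the space $Y^{**}/Y$ embeds isomorphically in $Z^{**}/Z$, with quotient
isomorphic to $(Z/Y)^{**}/(Z/Y)$. This proves (iii).

The pairs $a<2<b$ are covered by $X$. For $a=2<b$ take $X_p$ with $2<p<b$.
Now let $a<2=b$, where we may assume $a>1$. Choose $2<p<a'$. Then $X_p$ has
type $2$ and cotype $a'$, so $Y=X_p^*$ has cotype $2$ and type $a$. It
satisfies (i), and we pass to a separable subspace. For every $n$ choose a
compact subset of $Y$ that witnesses the failure of $n$-BAP. By the theorem of
Sims and Yost~\cite{sy}, these sets lie in a separable closed subspace $Y_0$
admitting a linear isometry $\phi:Y_0^*\to Y^*$ with $(\phi y^*)|_{Y_0}=y^*$.
Every finite-rank $T$ on $Y_0$ extends, with the same norm, to the finite-rank
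operator $T^{**}\phi^*|_Y$ on $Y$. So $Y_0$ fails BAP, and hence so do its
duals. For $j\ge1$ the space $Y_0^{(j)}$ is complemented in $Y^{(j)}$ and has
AP. Therefore $Y_0$ has AP too.

Finally, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space
by Kwapie\'n's theorem~\cite{kw}, and so it has BAP.
\end{proof}

\section{Flows on a Coxeter group and the sharp renorming constant}\label{sec:flow}
\begin{theorem}\label{sharp}
Let $D>1$.
\begin{enumerate}
\item If a Banach space $Z$ contains $\ell_1$ isomorphically and
$\lambda<(D+1)/2$, then $Z$ has a $D$-equivalent norm with
$\bap(Z,\tn\cdot)>\lambda$.
\item The maximum of $\bap(\ell_1,\tn\cdot)$ over all norms $D$-equivalent to
the usual one is $(D+1)/2$.
\end{enumerate}
\end{theorem}

Passing to a $D$-equivalent norm changes $\bap$ by a factor of at most $D$.
So on a space containing $\ell_1$, such as $C[0,1]$, $L_1[0,1]$ or
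$\ell_\infty$, the norms failing MAP form a dense open subset of the set of
equivalent norms.

The proof shares its basic mechanism with~\cite{oai}. There, independent
colours on a tree of large degree make long matched walks rare, and this
leaves at most one exceptional direction at a vertex. Here the mechanism takes
the form of a measurable flow. Replacing the tree by a Coxeter group with
commuting rows and columns is what gives the sharp constant for uncomplemented
copies of $\ell_1$.

\subsection{An antisymmetric kernel for each generator}
Fix $k\ge2$. Let $\Gamma$ be the right-angled Coxeter group generated by the
set $\Sigma=\{\sigma_{ij}:1\le i,j\le k\}$ of involutions, where two
generators commute when they share a row or a column. Let $\ell$ be the word
length and $\sgn\gamma=(-1)^{\ell(\gamma)}$. For $\gamma\in\Gamma$ and
$\sigma\in\Sigma$ one has $\ell(\sigma\gamma)=\ell(\gamma)\pm1$, and the
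generators that decrease the length generate a finite
subgroup~\cite[Lemma~4.7.2]{davis}. They therefore commute pairwise and lie in
one row or one column. Consider the Cayley graph with edges
$\{\gamma,\sigma\gamma\}$, on which right translations act by automorphisms.
We have shown that, whichever vertex is taken as a root, at most $k$ of the
$k^2$ edges at any vertex lead closer to the root, and the others lead away
from it.

Let $\Theta=[0,1]^\Gamma$ carry the product measure and the action
$(\gamma\theta)(\eta)=\theta(\eta\gamma)$. Let $\gamma\mapsto\bar\gamma$ be the
homomorphism onto the additive group $\mathbb M$ of $k\times k$ matrices over
$\mathbb F_2$ that sends $\sigma_{ij}$ to the matrix unit $e_{ij}$. Put
\[
 \Omega=\mathbb M\times\Theta,\qquad
 \gamma(u,\theta)=(u+\bar\gamma,\gamma\theta),
\]
with the invariant product probability $\mu$. From now on
$\omega=(u,\theta)$ and $\omega'=(u',\theta')$ denote points of $\Omega$. Set
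$\kappa=2k^4+1$. Let $\mathcal F_0$ be the finite algebra generated by $u$ and
the colour $\lceil\kappa\theta(1)\rceil$. Let $\Delta(\omega,\omega')$ be $1$
if $\omega,\omega'$ lie in the same atom of $\mathcal F_0$ and $0$ otherwise.

\begin{lemma}\label{flow}
There are measurable $\Phi_\sigma:\Omega^2\to\{-1,0,1\}$, $\sigma\in\Sigma$,
such that for almost every $(\omega,\omega')$:
\begin{enumerate}
\item $\Phi_\sigma(\sigma\omega,\sigma\omega')=-\Phi_\sigma(\omega,\omega')$;
\item $\Phi_\sigma(\omega,\omega')=0$ if $u\ne u'$;
\item $\Phi_\sigma(\omega,\omega')\le\Delta(\omega,\omega')$, with equality for
all but at most $k$ generators $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\theta,\theta'$, let
$S=\{\gamma:\lceil\kappa\theta(\gamma)\rceil=\lceil\kappa\theta'(\gamma)\rceil\}$.
The vertices belong to $S$ independently with probability $1/\kappa$. Call an
edge open if it has an endpoint in $S$. A self-avoiding path with $2l$ vertices
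contains $l$ disjoint edges, so it is open with probability at most
$(2/\kappa)^l$. At most $k^{4l}$ such paths start at a given vertex. Since
$2k^4<\kappa$, all open components are finite almost surely.

Root each component at its almost surely unique vertex with least value of
$\theta$. Orient its open edges away from the root, with distances measured in
the full Cayley graph. Along an edge oriented from $\gamma$ to $\gamma'$ send
the flow $\one_S(\gamma)$, and along closed edges send nothing. Let
$F_\sigma(\theta,\theta')$ be the signed flow from $1$ to $\sigma$. Replacing
$(\theta,\theta')$ by $(\sigma\theta,\sigma\theta')$ translates the whole
construction on the right by $\sigma$, which exchanges $1$ and $\sigma$. Hence
$F_\sigma(\sigma\theta,\sigma\theta')=-F_\sigma(\theta,\theta')$.

If the edge $\{1,\sigma\}$ is closed or is oriented away from $1$, then
$F_\sigma=\one_S(1)$. At most $k$ edges are oriented towards $1$, and for them
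$F_\sigma\le0$. As $\Delta=\one_{\{u=u'\}}\one_S(1)$, the functions
$\Phi_\sigma=\one_{\{u=u'\}}F_\sigma$ have the stated properties.
\end{proof}

Let $\mathsf R_i$ and $\mathsf C_j$ be the subgroups generated by row $i$ and
by column $j$ of $\Sigma$. They have order $2^k$, and
$\gamma\mapsto\bar\gamma$ maps them bijectively onto the matrices supported on
that row and on that column. Define
\[
 K_i(\omega,\omega')=\sum_{\rho\in\mathsf R_i}\Delta(\rho\omega,\omega'),\qquad
 H_{ij}(\omega,\omega')=\frac12\sum_{\rho\in\mathsf R_i}\sum_{\gamma\in\mathsf C_j}
 \sgn(\gamma)\,\Phi_{\sigma_{ij}}(\rho\omega,\gamma\omega'),
\]
and put $K=k^{-1}\sum_iK_i$, $H=k^{-2}\sum_{i,j}H_{ij}$. Both $K_i$ and
$H_{ij}$ are $\mathsf R_i$-invariant in $\omega$. Moreover
$H_{ij}(\omega,\gamma\omega')=\sgn(\gamma)H_{ij}(\omega,\omega')$ for
$\gamma\in\mathsf C_j$.

\begin{lemma}\label{kernels}
Almost everywhere, $|K_i|\le1$, $|H_{ij}|\le1$, $|K-\Delta|\le2/k$ and
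$|H-\Delta|\le2/k$. Also $K=\Delta$ when $u=u'$.
\end{lemma}
\begin{proof}
A term of $K_i$ vanishes unless $\bar\rho=u+u'$, which has at most one
solution. A term of $H_{ij}$ vanishes unless $\bar\rho+\bar\gamma=u+u'$, which
has at most two. This gives the first two bounds.

Suppose $u=u'$. Then $K_i=\Delta$. The solutions for $H_{ij}$ are $(1,1)$ and
$(\sigma_{ij},\sigma_{ij})$, so $H_{ij}=\Phi_{\sigma_{ij}}$ by
Lemma~\ref{flow}(i). Part (iii) of that lemma gives $|H-\Delta|\le2/k$.

Suppose instead that $u+u'$ has a nonzero entry at $(i_0,j_0)$. Then
$\Delta=0$. We have $K_i=0$ unless $i=i_0$, and $H_{ij}=0$ unless $i=i_0$ or
$j=j_0$. The bounds follow in this case too.
\end{proof}

We identify a bounded kernel on $\Omega^2$ with the operator
$L_1(\mu)\to L_\infty(\mu)$ given by integration in the second variable. The
operator norm is the essential supremum of the modulus of the kernel. Choose
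finite algebras $\mathcal F_0\subset\mathcal F_1\subset\cdots$ that generate
the Borel sets and satisfy $\gamma\mathcal F_n\subset\mathcal F_{n+1}$ for
$\gamma\in\bigcup_j\mathsf C_j$. Let $\mathbb E_n$ be the conditional
expectations. For bounded operators $G:L_1(\mu)\to Z$, $T:Z\to Z$ and
$\Psi:Z\to L_\infty(\mu)$, summing over the atoms $O$ of $\mathcal F_n$ of
positive measure gives
\begin{equation}\label{integral}
 \tr(TG\mathbb E_n\Psi)=\sum_O\int_O\Psi TG\Bigl(\frac{\one_O}{\mu(O)}\Bigr)d\mu,
 \qquad |\tr(TG\mathbb E_n\Psi)|\le\|\Psi\|\,\|T\|\,\|G\|.
\end{equation}

\subsection{Transfer to a space containing \texorpdfstring{$\ell_1$}{l1}}
\begin{proof}[Proof of Theorem~\ref{sharp}]
Form the $\ell_1$-sum of $L_1(\mathcal F_0)$ and of $k$ copies of each
$L_1(\mathcal F_n)$, $n\ge1$. It is isometric to $\ell_1$. By James's distortion
theorem~\cite{james} it has an embedding $U$ into $Z$ with
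$\|h\|\le\|Uh\|\le(1+1/k)\|h\|$. Denote the restrictions of $U$ to the summands
by $U_0$ and $U_{n,j}$, $1\le j\le k$.

The $\mathsf R_i$-invariant functions in $L_\infty(\mu)$ form the
$L_\infty$-space of a sub-$\sigma$-algebra, which is $1$-injective. By
Lemma~\ref{kernels} there is thus a contraction $Q_i$ from $Z$ into these
functions such that
\[
 Q_iU_0h=K_ih,\qquad Q_iU_{n,j}h=H_{ij}h
\]
on the respective summands. Put
\[
 \Psi=\frac1k\sum_{i=1}^kQ_i,\qquad
 \tn z=\max\{D^{-1}\|z\|,\ \|\Psi z\|_\infty\}.
\]
This norm is $D$-equivalent to the given one, and $\Psi$ is a contraction for it.

Let $S_jh=2^{-k}\sum_{\gamma\in\mathsf C_j}\sgn(\gamma)\,h\circ\gamma$. This is
a contraction on $L_1(\mu)$ that maps $L_1(\mathcal F_n)$ into
$L_1(\mathcal F_{n+1})$, and $H_{ij}S_j=H_{ij}$. It annihilates every
$\sigma_{ij}$-invariant function. Since $\sigma_{ij}\in\mathsf R_i$, we get
$S_jQ_i=0$ for all $i$, and hence $S_j\Psi=0$ on the whole of $Z$. Define
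\[
 G_n=\frac{D+1}2\,U_0\mathbb E_0-\frac{D-1}{2k}\sum_{j=1}^kU_{n+1,j}S_j\mathbb E_n
 :L_1(\mu)\to Z .
\]
In the original norm $\|G_n\|\le(1+1/k)D$. Since $K\mathbb E_0=K=K\mathbb E_n$,
\[
 \Psi G_n=\Bigl(\frac{D+1}2K-\frac{D-1}2H\Bigr)\mathbb E_n .
\]
By Lemma~\ref{kernels} the kernel in parentheses is within $2D/k$ of $\Delta$.
Therefore $G_n$ has norm at most $1+2D/k$ as an operator into $(Z,\tn\cdot)$.

For $z\in Z$, martingale convergence gives
$S_j\mathbb E_n\Psi z\to S_j\Psi z=0$ in $L_1(\mu)$. So
$G_n\mathbb E_n\Psi=G_n\Psi$ converges strongly to the finite-rank operator
$B=\frac{D+1}2U_0\mathbb E_0\Psi$. For finite-rank $T$ we may pass to the limit
in \eqref{integral}, and obtain $|\tr(TB)|\le(1+2D/k)\tn T$. On the other hand
$K=1$ on $O\times O$ for each atom $O$ of $\mathcal F_0$. Thus
\[
 \tr B=\frac{D+1}2\sum_O\frac1{\mu(O)}\int_{O\times O}K\,d(\mu\otimes\mu)
 =\frac{D+1}2 .
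\]
Lemma~\ref{trace} gives $\bap(Z,\tn\cdot)\ge\frac{D+1}2(1+2D/k)^{-1}$. Taking
$k$ large proves (i).

For (ii), apply (i) to $\ell_1$ along a sequence $\lambda_n\uparrow(D+1)/2$.
The $\ell_1$-sum of the resulting spaces is $\ell_1$ with a $D$-equivalent norm,
and its constant is at least $(D+1)/2$. Conversely, if $\pi_n$ is a coordinate
truncation, then $2\pi_n-I$ is an isometry of $\ell_1$. In any $D$-equivalent
norm it has norm at most $D$, so $\pi_n$ has norm at most $(D+1)/2$.
\end{proof}

\section{AP without BAP in Banach lattices}\label{sec:lattice}
Szankowski~\cite{sz} constructed a Banach lattice without AP. We know of no
earlier Banach lattice that has AP and fails BAP. Recall that a lattice norm is
$r$-concave if $(\sum_l\|x^l\|^r)^{1/r}\le M\|(\sum_l|x^l|^r)^{1/r}\|$ for some
$M$ and all finite families $(x^l)$.

\begin{theorem}\label{lattice}
Let $1<r<\infty$. There are equivalent lattice norms on $L_1[0,1]$, $r$-concave
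with constant one, whose BAP constants are arbitrarily large. Consequently there
is a separable $r$-concave Banach lattice $X$ such that every $X^{(j)}$,
$j\ge0$, has AP and fails BAP.
\end{theorem}

The value $r=1$ must be excluded, since a $1$-concave lattice is isomorphic to
an $L_1$-space. For $r\le2$ the example has cotype $2$. Unlike the space of
Theorem~\ref{main} it cannot have nontrivial type, because a lattice with
nontrivial type is reflexive.

\begin{proof}
Keep the notation of Section~\ref{sec:flow}. Let $L$ consist of the families
$x=(x_\sigma)_{\sigma\in\Sigma}$ in $L_1(\mu)$ with
$x_\sigma\circ\sigma=x_\sigma$, under the norm
$\|x\|=k^{-2}\sum_\sigma\|x_\sigma\|_1$. It is a separable atomless
$L_1$-space, hence lattice isometric to $L_1[0,1]$. Put
$J_\sigma f=(f+f\circ\sigma)/2$ and $w_\sigma=(\Delta-\Phi_\sigma)J_\sigma$. As a
kernel,
\[
 w_\sigma(\omega,\omega')=\tfrac12(\Delta-\Phi_\sigma)(\omega,\omega')
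 +\tfrac12(\Delta-\Phi_\sigma)(\omega,\sigma\omega').
\]
By Lemma~\ref{flow} both terms lie in $[0,1]$. The first is nonzero only if
$u=u'$, and then for at most $k$ generators. The second is nonzero only if
$u+u'=\bar\sigma$. Hence $0\le w_\sigma\le1$ and $\sum_\sigma w_\sigma\le k$
almost everywhere.

For a probability density $h$ on $\Omega$ define the $\sigma$-invariant weights
\[
 v_{h,\sigma}(\omega')=\frac1k+\int h(\omega)w_\sigma(\omega,\omega')\,d\mu(\omega).
\]
They satisfy $1/k\le v_{h,\sigma}\le2$ and
$k^{-2}\sum_\sigma v_{h,\sigma}\le2/k$. With $t=1-1/r$, the formula
\[
 \tn x=\sup_h\frac1{k^2}\sum_\sigma\int|x_\sigma|\,v_{h,\sigma}^t\,d\mu
\]
defines an equivalent lattice norm on $L$. Take vectors $x^l$, densities $h_l$,
and numbers $c_l\ge0$ with sum one, and put $h=\sum_lc_lh_l$. H\"older's
inequality gives
$\sum_lc_l^t|x^l_\sigma|v_{h_l,\sigma}^t\le(\sum_l|x^l_\sigma|^r)^{1/r}v_{h,\sigma}^t$.
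Integrate, average over $\sigma$, and take suprema over the $h_l$ and $c_l$.
This proves $r$-concavity with constant one.

For $\epsilon\in\{-1,1\}^\Sigma$ define $\Psi_\epsilon:L\to L_\infty(\mu)$ and
$G_\epsilon:L_1(\mu)\to L$ by
\[
 \Psi_\epsilon x(\omega)=\frac1{k^2}\sum_\sigma\epsilon_\sigma
 \int w_\sigma(\omega,\omega')x_\sigma(\omega')\,d\mu(\omega'),\qquad
 G_\epsilon f=(\epsilon_\sigma J_\sigma f)_\sigma .
\]
The function $v_{h,\sigma}-1/k$ takes values in $[0,1]$, so it is at most
$v_{h,\sigma}^t$. Testing $|\Psi_\epsilon x|$ against densities $h$ gives
$\|\Psi_\epsilon x\|_\infty\le\tn x$. Invariance of the weights and Jensen's
inequality give
\[
 \tn{G_\epsilon f}\le\sup_h\int|f|\,\frac1{k^2}\sum_\sigma v_{h,\sigma}^t\,d\mu
 \le(2/k)^t\|f\|_1 .
\]
Let $B$ be the average of $G_\epsilon\Psi_\epsilon$ over all signs. Letting
$n\to\infty$ in \eqref{integral} and averaging, we get
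$|\tr(TB)|\le(2/k)^t\tn T$ for every finite-rank $T$.

Averaging removes the cross terms, so $B$ acts on the coordinate $\sigma$ as
$k^{-2}J_\sigma(\Delta-\Phi_\sigma)J_\sigma$. Lemma~\ref{flow}(i) gives
$J_\sigma\Phi_\sigma J_\sigma=0$. Also $\Delta=\sum_O\one_O\otimes\one_O$, summed
over the atoms of $\mathcal F_0$. Thus $B$ has finite rank. Since $\sigma O$ and
$O$ are disjoint,
\[
 \tr B=\frac1{k^2}\sum_\sigma\sum_O\int(J_\sigma\one_O)^2\,d\mu=\frac12 .
\]
By Lemma~\ref{trace}, $\bap(L,\tn\cdot)\ge\frac12(k/2)^t$, which tends to
infinity with $k$.

Let $X$ be the $\ell_r$-sum of these lattices over $k\ge2$. It is separable and
$r$-concave. The iterated duals of each summand are isomorphic to $L_1$-spaces
or to spaces of continuous functions on compact sets, so they have AP.
Lemma~\ref{sum} completes the proof.
\end{proof}

\begin{corollary}\label{everynorm}
A Banach lattice $Z$ has MAP in every equivalent norm, lattice or not, if and
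only if $Z^*$ has AP and $Z$ contains no isomorphic copy of $\ell_1$. For general
Banach spaces these two conditions do not even imply BAP.
\end{corollary}
\begin{proof}
If $Z$ has MAP in every equivalent norm, then $Z^*$ has BAP by the theorem of
Figiel and Johnson~\cite{fj}, and Theorem~\ref{sharp} excludes $\ell_1$.
Conversely, the dual of a Banach lattice not containing $\ell_1$ has the
Radon--Nikod\'ym property~\cite[Section~5.4]{mn}. If it also has AP, then it has
MAP in every equivalent dual norm~\cite[Section~VIII.4]{du}, and MAP passes to
the predual. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{bl} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.
\bibitem{davie} A.~M.~Davie, The approximation problem for Banach spaces, \emph{Bull. London Math. Soc.} 5 (1973), 261--266.
\bibitem{davis} M.~W.~Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.
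\bibitem{du} J.~Diestel and J.~J.~Uhl, \emph{Vector Measures}, American Mathematical Society, 1977.
\bibitem{enflo} P.~Enflo, A counterexample to the approximation problem in Banach spaces, \emph{Acta Math.} 130 (1973), 309--317.
\bibitem{fj} T.~Figiel and W.~B.~Johnson, The approximation property does not imply the bounded approximation property, \emph{Proc. Amer. Math. Soc.} 41 (1973), 197--200.
\bibitem{gs} G.~Godefroy and P.~D.~Saphar, Three-space problems for the approximation properties, \emph{Proc. Amer. Math. Soc.} 105 (1989), 70--75.
\bibitem{james} R.~C.~James, Uniformly non-square Banach spaces, \emph{Ann. of Math.} 80 (1964), 542--550.
\bibitem{kw} S.~Kwapie\'n, Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients, \emph{Studia Math.} 44 (1972), 583--595.
\bibitem{ls} J.~Lindenstrauss and C.~Stegall, Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable, \emph{Studia Math.} 54 (1975), 81--105.
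\bibitem{ma} Y.~Ma, AP without BAP in a separable Banach space and its dual, arXiv:2611.07930 (2026).
\bibitem{mn} P.~Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.
\bibitem{oai} OpenAI, A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces, preprint dated September 26, 2026, \url{https://github.com/openai/math}.
\bibitem{pk} G.~Pisier, Holomorphic semi-groups and the geometry of Banach spaces, \emph{Ann. of Math.} 115 (1982), 375--392.
\bibitem{pbook} G.~Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press, 2016.
\bibitem{px} G.~Pisier and Q.~Xu, Random series in the real interpolation spaces between the spaces $v_p$, in \emph{Geometrical Aspects of Functional Analysis (1985/86)}, Lecture Notes in Math. 1267, Springer, 1987, 185--209.
\bibitem{sy} B.~Sims and D.~Yost, Linear Hahn--Banach extension operators, \emph{Proc. Edinburgh Math. Soc.} 32 (1989), 53--57.
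\bibitem{sz} A.~Szankowski, A Banach lattice without the approximation property, \emph{Israel J. Math.} 24 (1976), 329--337.
\end{thebibliography}
\end{document}
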